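\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Farrell-Jones for nearly crystallographic groups]{A short proof of the Farrell-Jones Conjecture for some nearly crystallographic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrell and Wu proved the K- and L-theoretic Farrell-Jones Conjecture with coefficients in an additive category for $\BQ^n\rtimes_M\BZ$, where $M$ is an irreducible integer matrix with $|\det M|>1$. We give a short proof in which the Farrell-Hsiang criterion is checked by hand, without trees, flow spaces or dimension theory. It applies to every $M\in GL_n(\BQ)$ that has no root of unity as an eigenvalue.
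\end{abstract}

\maketitle

\section*{Introduction}

Farrell and Linnell \cite{FL} reduced the fibered isomorphism conjecture for virtually solvable groups to the case of nearly crystallographic groups. Among these are the following. Let $\chi(x)$ be the characteristic polynomial of an integer matrix of determinant $d$, where $|d|>1$, and suppose that $\chi$ is irreducible over $\BQ$. Let $\mathcal O_K$ be the ring of integers of the field $K=\BQ[x]/(\chi)$, and put
$$\Gamma_\chi=\mathcal O_K[\tfrac1x]^+\rtimes_x\BZ .$$
Farrell and Wu \cite{FW2}, extending their work on solvable Baumslag-Solitar groups \cite{FW1}, proved the Farrell-Jones Conjecture for $\Gamma_\chi$. Independently, Wegner \cite{We} proved it for all virtually solvable groups. The purpose of this paper is to give a simpler proof of the theorem of Farrell and Wu. We obtain it from the following statement.

\begin{mainthm}
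Suppose that no eigenvalue of $M\in GL_n(\BQ)$ is a root of unity. Then every finitely generated subgroup of $\BQ^n\rtimes_M\BZ$ is a Farrell-Hsiang group with respect to its abelian subgroups. Consequently, every subgroup of $\BQ^n\rtimes_M\BZ$ satisfies the K- and L-theoretic Farrell-Jones Conjecture with coefficients in an additive category.
\end{mainthm}

\begin{maincor}[Farrell-Wu \cite{FW2}]
The K- and L-theoretic Farrell-Jones Conjecture with coefficients in an additive category holds for $\Gamma_\chi$. It also holds for $\BQ^n\rtimes_M\BZ$ whenever $M$ is an integer matrix, irreducible over $\BQ$, with $|\det M|>1$.
\end{maincor}

\begin{remark}
The proof in \cite{FW2} builds an action on a tree $T$ from valuations and Stallings folds, estimates distances in $T\times\BR^n$, and passes to a flow space. It then quotes the long thin covers of Bartels, L\"uck and Reich \cite{BLR1} and an analysis of hyper-elementary subgroups from \cite{BFL}. The proof in \cite{We} uses flow spaces as well, together with homotopy actions and a new criterion combining the Farrell-Hsiang method with transfer reducibility. Kasprowski and R\"uping \cite{KR} later simplified the construction of long thin covers, using inductive dimension. We need none of these tools. We quote only the general results in Proposition \ref{inherit} and Theorem \ref{FH}, which are also the starting point of \cite{FW2}.
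\end{remark}

\begin{remark}
The Main Theorem covers the groups $\BZ[w,w^{-1}]\rtimes_w\BZ$ for every nonzero algebraic number $w$ that is not a root of unity. One of them is $\BZ[\frac16]\rtimes_{2/3}\BZ$, to which the method of \cite{FW2} does not directly apply. These are the groups to which Wegner reduces the solvable case \cite[Proposition 3.3]{We}, and for which he introduced his combined criterion. The conjecture is therefore known for them, but we have not found in the literature that they are all Farrell-Hsiang groups.
\end{remark}

Our strategy is to place the group inside a lattice of $W\rtimes_M\BZ$, where $W$ is a product of real and $p$-adic vector spaces. Two observations then do the work. First, if $D$ is a common denominator and $q$ is a large prime, the scalar $D^k/q$ is small in the real and $p$-adic directions simultaneously. Multiplication by it replaces the contracting flow. Second, $W$ has $n+1$ explicit invariant systems of walls with no common point. With these, a greedy construction produces the required cover, and no induction on dimension is needed.

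The outline is inherited from earlier work. Splitting the hyper-elementary subgroups into two kinds, and rescaling for the second kind, is the plan of \cite{BFL}, \cite{FW1} and \cite{FW2}. Lemma \ref{hyper} is a form of the two-prime dichotomy used in Bartels' account of $\BZ^n\rtimes\BZ$ \cite[Section 6]{Ba}. The greedy construction in Lemma \ref{marker} is that of Krieger's marker lemma \cite{Kr}; versions in positive dimension appear in \cite{Gu} and \cite{HW}. The closest relative of Section \ref{covers} is \cite{KR}, which cuts away overlaps in the same manner, following an idea of Bartels and Sauer, and also treats short periodic orbits separately.

Section \ref{background} recalls the Farrell-Hsiang criterion and reduces it to a question about covers. Section \ref{model} introduces $W$ and proves the two observations. Section \ref{covers} constructs the cover, and Section \ref{proof} proves the Main Theorem and the Corollary.

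We write FJC for the K- and L-theoretic Farrell-Jones Conjecture with coefficients in an additive category, as formulated in \cite{BFL}. The family of subgroups is the virtually cyclic one unless another is named. Word metrics are left invariant, and $J_R=\{j\in\BZ : |j|\le R\}$.

\section{Background on the Farrell-Jones Conjecture}\label{background}

The following facts can be found in \cite{BFL}.

\begin{prop}\label{inherit}
\textup{(1)} Finitely generated virtually abelian groups satisfy FJC.

\textup{(2)} A directed union of groups satisfying FJC satisfies FJC.

\textup{(3)} \textup{(Transitivity principle)} Let $\mathcal F$ be a family of subgroups of $\Gamma$ containing the virtually cyclic ones. If $\Gamma$ satisfies FJC with respect to $\mathcal F$ and every member of $\mathcal F$ satisfies FJC, then $\Gamma$ satisfies FJC.
\end{prop}

A finite group is \textbf{hyper-elementary} if it has a cyclic normal subgroup whose index is a power of a prime.

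\begin{defn}[{\cite[Definition 1.1]{BL}}]\label{defFH}
Let $\Gamma$ be a finitely generated group with word metric $d_\Gamma$, and let $\mathcal F$ be a family of subgroups. Then $\Gamma$ is a \textbf{Farrell-Hsiang group} with respect to $\mathcal F$ if there is an $N$ with the following property. For each integer $m\ge1$ there is an epimorphism $\alpha_m$ from $\Gamma$ to a finite group such that, for the preimage $\Delta$ of any hyper-elementary subgroup, there exist
\begin{itemize}
\item[(i)] a simplicial complex $E$ of dimension at most $N$, with a cell preserving simplicial $\Delta$-action whose stabilizers lie in $\mathcal F$;
\item[(ii)] a $\Delta$-equivariant map $f:\Gamma\to E$ such that $d_\Gamma(g,g')<m$ implies $\|f(g)-f(g')\|<\frac1m$.
\end{itemize}
Here $\|\cdot\|$ is the $l^1$-norm in barycentric coordinates. Cell preserving means that an element mapping a simplex to itself fixes it pointwise.
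\end{defn}

\begin{thm}[{Bartels-L\"uck \cite[Theorem 1.2]{BL}}]\label{FH}
A Farrell-Hsiang group with respect to $\mathcal F$ satisfies FJC with respect to $\mathcal F$.
\end{thm}

We shall obtain $E$ and $f$ from covers of the following kind.

\begin{defn}
Let a group $\Delta$ act on a set $Y$. A \textbf{$\Delta$-layer} in $Y$ is a collection of pairwise disjoint nonempty subsets of $Y$ which is permuted by $\Delta$, and whose members have abelian stabilizers. When we specify a layer, any empty sets are understood to be discarded.
\end{defn}

\begin{rem}\label{pull}
Layers can be pulled back. Let $\rho:\Delta\to\Delta'$ be an injective homomorphism, and let $\iota:Y\to Y'$ satisfy $\iota(hy)=\rho(h)\iota(y)$. Then the preimages of the members of a $\Delta'$-layer form a $\Delta$-layer. Indeed, $h\,\iota^{-1}(U)=\iota^{-1}(\rho(h)U)$. If $h$ stabilizes a nonempty $\iota^{-1}(U)$, then $\rho(h)U$ meets $U$, so $\rho(h)$ lies in the abelian stabilizer of $U$.
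\end{rem}

The next lemma is the usual map to a nerve (compare \cite{BLR2}).

\begin{lem}\label{nerve}
Let $\Delta$ be a subgroup of a finitely generated group $\Gamma$. Suppose there are at most $N$ $\Delta$-layers in $\Gamma$ such that every closed ball of radius $\ell=4Nm^2$ lies in a member of one of them. Then there are $E$ and $f$ as in Definition \ref{defFH}, with abelian stabilizers.
\end{lem}

\begin{proof}
The vertex set of $E$ is the disjoint union of the layers. A set of vertices spans a simplex if it contains at most one vertex from each layer. Thus $\dim E<N$. Since $\Delta$ preserves each layer, an element mapping a simplex to itself fixes its vertices. So the action is cell preserving and has abelian stabilizers.

For a vertex $U$ put $\omega_U(g)=\min\{\ell,\ d_\Gamma(g,\Gamma\setminus U)\}$. This function is $1$-Lipschitz and vanishes outside $U$. The vector $\omega(g)=(\omega_U(g))_U$ has at most one nonzero coordinate in each layer, and $\|\omega(g)\|\ge\ell$ by hypothesis. Hence $f(g)=\omega(g)/\|\omega(g)\|$ defines a $\Delta$-equivariant map $\Gamma\to E$, and
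$$\|f(g)-f(g')\|\le\frac{2\|\omega(g)-\omega(g')\|}{\|\omega(g)\|}\le\frac{4N\,d_\Gamma(g,g')}{\ell}=\frac{d_\Gamma(g,g')}{m^2}.\qedhere$$
\end{proof}

\section{A locally compact model}\label{model}

Fix $M$ as in the Main Theorem, and a positive integer $D$ such that $M$ and $M^{-1}$ have entries in $\BZ[\frac1D]$. Put
$$A=\BZ[\tfrac1D]^n,\qquad W=\BR^n\times\prod_{p\mid D}\BQ_p^n ,$$
where $p$ runs over primes. We embed $\BQ^n$ diagonally in $W$. The group $GL_n(\BQ)$ acts diagonally on $W$ by additive homeomorphisms, and $MA=A$. Define
$$G=A\rtimes_M\BZ\ \subset\ X=W\rtimes_M\BZ,\qquad (v,i)(w,j)=(v+M^iw,\ i+j).$$
Let $\pi:X\to\BZ$ be the projection, and identify $A$ with $A\times\{0\}$. The group $G$ acts on $X$ by left multiplication, and on $W$ by $(a,i)w=a+M^iw$.

\begin{lem}\label{lattice}
The subgroup $A$ is discrete, hence closed, in $W$. There is a compact set $W_0$ with $W=A+W_0$.
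\end{lem}

\begin{proof}
We may take $n=1$. An element of $\BZ[\frac1D]$ that lies in $\BZ_p$ for all $p\mid D$ is an integer. So $A$ meets the open set $(-1,1)\times\prod_p\BZ_p$ only in $0$. Given a point of $W$, subtract the principal part of each of its $p$-adic coordinates; this is an element of $\BZ[\frac1p]$, and is integral at the other primes. After subtracting a suitable integer we arrive in $W_0=[0,1]\times\prod_p\BZ_p$.
\end{proof}

\begin{lem}\label{small}
Let $A_0\subset A$ be finite and let $V$ be a neighborhood of $0$ in $W$. There is a $k\ge0$ such that $\frac{D^k}{q}A_0\subset V$ for all sufficiently large primes $q$.
\end{lem}

\begin{proof}
We may assume that $V$ is a product of balls about $0$. Choose $k$ so that the $p$-adic components of $D^kA_0$ lie in the $p$-adic balls. Division by a prime $q\nmid D$ does not change $p$-adic norms for $p\mid D$. For large $q$ it moves the real components into the real ball.
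\end{proof}

For $w\in W$, let $\Lambda(w)\subset\BR$ be the $\BQ$-span of $1$ and the $n$ real coordinates of $w$. Fix a transcendental real number $\theta$, and define the systems of walls
$$Z_c=\{w\in W : \theta^c\in\Lambda(w)\},\qquad c=1,\dots,n+1.$$

\begin{lem}\label{walls}
Each $Z_c$ is $G$-invariant, and $Z_1\cap\dots\cap Z_{n+1}=\emptyset$.
\end{lem}

\begin{proof}
An invertible affine map with rational coefficients does not change $\Lambda(w)$. Since $\dim_\BQ\Lambda(w)\le n+1$, this space cannot contain the $n+2$ independent numbers $1,\theta,\dots,\theta^{n+1}$.
\end{proof}

\section{A long cover of $W\rtimes_M\BZ$}\label{covers}

For an integer $L\ge1$ put
$$P_L=(M^{L!}-I)^{-1}A .$$
The inverse exists because no eigenvalue of $M$ is a root of unity. By Lemma \ref{lattice}, $P_L$ is a discrete subgroup of $W$. It contains $A$ and satisfies $MP_L=P_L$, so it is $G$-invariant. If $M^jw-w\in A$ for some $1\le j\le L$, then $M^{L!}w-w\in A$, and so $w\in P_L$.

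\begin{lem}\label{marker}
For each $L$ and $c$ there is an $A$-invariant open set $B\subset W$ such that
\begin{itemize}
\item[(i)] $B\cap M^jB=\emptyset$ for $0<|j|\le L$;
\item[(ii)] every point outside $P_L\cup Z_c$ lies in $M^jB$ for some $|j|\le L$.
\end{itemize}
\end{lem}

\begin{proof}
Call a subset of $W$ \emph{tame} if its boundary lies in $Z_c$. Tameness is preserved by complements, closures and locally finite unions. By Lemma \ref{walls} it is also preserved by the action of $G$.

A \emph{box} is a product of $n$ bounded open real intervals with end points in $\theta^c+\BQ$ and one ball in each $\BQ_p^n$. The boxes form a countable base for the topology of $W$. They are tame, because $p$-adic balls are open and closed. The $A$-translates of a box $O$ form a locally finite family, so $O+A$ is tame too.

List as $Q_1,Q_2,\dots$ those sets $Q=O+A$ for which $Q\cap M^jQ=\emptyset$ whenever $0<|j|\le L$. They cover $W\setminus P_L$. Indeed, if $w\notin P_L$, then $M^jw-w$ lies outside the closed set $A$ for $1\le j\le L$, and any small enough box containing $w$ will do. Define recursively
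$$B_i=Q_i\setminus\bigcup_{k<i}\ \bigcup_{|j|\le L}M^j\,\overline{B_k},\qquad\text{and put}\qquad B=\bigcup_iB_i .$$
By induction each $B_i$ is open, $A$-invariant and tame.

Let $0<|j|\le L$. The set $B_i\cap M^jB_k$ is empty for $k=i$ by the choice of $Q_i$, for $k<i$ by the definition of $B_i$, and for $k>i$ by symmetry. This proves (i).

Let $w\notin P_L\cup Z_c$, and choose $i$ with $w\in Q_i$. Either $w\in B_i$, or $w$ lies in the closure of $M^jB_k$ for some $k<i$ and $|j|\le L$. In the second case $w\in M^jB_k$, since this set is tame and $w\notin Z_c$. This proves (ii).
\end{proof}

\begin{prop}\label{cover}
For every integer $R\ge1$ there are $3n+4$ $G$-layers in $X$ and a neighborhood $V$ of $0$ in $W$ such that, for every $y\in X$, the set $y\cdot(V\times J_R)$ lies in a member of one of the layers.
\end{prop}

\begin{proof}
Put $L=6R$. We construct layers of open sets such that each segment $\{w\}\times J_R$ lies in a member of one of them.

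\emph{Tubes.} Choose an open neighborhood $\Omega$ of $0$ with $(\Omega-\Omega)\cap P_L=\{0\}$. For $z\in P_L$ put
$$T_z=\bigcup_{j\in\BZ}\,(z+M^j\Omega)\times\{j\}.$$
These sets are pairwise disjoint because $M^jP_L=P_L$. We have $gT_z=T_{gz}$ for $g\in G$. The stabilizer of $z$ meets $A$ trivially, so it embeds in $\BZ$. Hence the $T_z$ form a $G$-layer. If $w\in P_L$, then $\{w\}\times J_R\subset T_w$.

\emph{Towers.} For each $c\in\{1,\dots,n+1\}$, let $B^c$ be the set given by Lemma \ref{marker}. For fixed $c$ and fixed $\epsilon\in\{-1,0,1\}$, consider the sets
$$U_i=M^iB^c\times(i+4\epsilon R+J_{3R}),\qquad i\in\BZ .$$
If $0<|i-i'|\le 6R$, the first factors of $U_i$ and $U_{i'}$ are disjoint. If $|i-i'|>6R$, the second factors are disjoint. Also $(a,k)U_i=U_{i+k}$ for $(a,k)\in G$. So the $U_i$ form a $G$-layer with stabilizers $A$. This gives $3(n+1)$ further layers.

Let $w\notin P_L$. By Lemma \ref{walls} there is a $c$ with $w\notin Z_c$, and then $w\in M^iB^c$ for some $|i|\le6R$. Choose $\epsilon$ with $|i+4\epsilon R|\le2R$. Then $\{w\}\times J_R\subset U_i$.

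\emph{Thickening.} As $U$ runs over the members of all the layers, the open sets $\{w : \{w\}\times J_R\subset U\}$ therefore cover $W$. Apply the Lebesgue number lemma to the compact set $W_0$, using a translation invariant metric on $W$. We get a neighborhood $V$ of $0$ such that, for every $w\in W_0$, the set
$$(w+V)\times J_R=(w,0)\cdot(V\times J_R)$$
lies in some $U$. By Lemma \ref{lattice}, every $y\in X$ has the form $g\cdot(w,0)$ with $g\in G$ and $w\in W_0$. Since the layers are $G$-invariant, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Some reductions}
A finitely generated subgroup of $\BQ^n\rtimes_M\BZ$ lies in $G=\BZ[\frac1D]^n\rtimes_M\BZ$ for a suitable $D$. So the first assertion of the Main Theorem amounts to the following.

\begin{claim}
Every finitely generated subgroup $\Gamma$ of $G$ is a Farrell-Hsiang group with respect to its abelian subgroups.
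\end{claim}

Assume the Claim. Abelian groups satisfy FJC by Proposition \ref{inherit}(1) and (2). Since $\Gamma$ is torsion free, its virtually cyclic subgroups are cyclic, hence abelian. Theorem \ref{FH} and the transitivity principle now give FJC for $\Gamma$. Proposition \ref{inherit}(2) extends this to every subgroup of $\BQ^n\rtimes_M\BZ$, which is the second assertion.

\begin{proof}[Proof of the Corollary]
Let $M$ be an integer matrix with irreducible characteristic polynomial $\chi$ and $|\det M|>1$. If a root of $\chi$ were a root of unity, then $\chi$ would be cyclotomic and $|\det M|=1$. So the Main Theorem applies to $M$. Taking for $M$ the companion matrix of $\chi$, we have $\Gamma_\chi\subset K^+\rtimes_x\BZ\cong\BQ^n\rtimes_M\BZ$.
\end{proof}

\begin{rem}
The conclusion for $\Gamma_\chi$ and $K^+\rtimes_x\BZ$ also holds when $|d|=1$. Either the Main Theorem applies, or $x$ is a root of unity. In that case both groups are virtually abelian and Proposition \ref{inherit} suffices.
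\end{rem}

\subsection{Hyper-elementary subgroups of $(\BZ/s\BZ)^n\rtimes_M\BZ/r\BZ$}
Let $q_1,q_2$ be distinct primes not dividing $D$, and put $s=q_1q_2$. Let $o$ be the order of $M$ on $A/sA\cong(\BZ/s\BZ)^n$, and put $r=os$. Reduction gives a homomorphism
$$\alpha:G\longrightarrow F=(A/sA)\rtimes_M\BZ/r\BZ .$$

\begin{lem}\label{hyper}
Let $H\subset F$ be hyper-elementary and let $\bar H=\alpha^{-1}(H)$. For some $q\in\{q_1,q_2\}$, one of the following holds:
\begin{itemize}
\item[(a)] $\pi(\bar H)\subset q\BZ$;
\item[(b)] there is a $z\in\BQ^n$ such that $hz-z\in qA$ for all $h\in\bar H$.
\end{itemize}
\end{lem}

\begin{proof}
The $o$-th power of any element of $F$ lies in the subgroup $(A/sA)\times o\BZ/r\BZ\cong(\BZ/s\BZ)^{n+1}$. So every cyclic subgroup of $F$ has order dividing $r$. Hence $|H|$ divides $rp^\nu$ for some prime $p$ and some $\nu\ge0$. Choose $q\in\{q_1,q_2\}$ different from $p$.

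Write $\pi(\bar H)=b\BZ$, where $b$ is a positive divisor of $r$, and let $H_0=H\cap(A/sA)$. Then $|H|=|H_0|\cdot r/b$, so $|H_0|$ divides $bp^\nu$. If $q\mid b$, then (a) holds. Otherwise $|H_0|$ is prime to $q$, so $H_0$ has trivial image in $A/qA$. This means that $\bar H\cap A\subset qA$.

In the latter case pick $h_0=(a,b)\in\bar H$. It fixes the point $z=(I-M^b)^{-1}a$ of $\BQ^n$. Every $h\in\bar H$ has the form $uh_0^i$ with $u\in\bar H\cap A$ and $i\in\BZ$, and then $hz-z=u\in qA$.
\end{proof}

\subsection{Proof of the Claim}
Put $N=3n+4$ and let $m\ge1$ be given. Let $S$ be the closed ball of radius $4Nm^2$ about the identity of $\Gamma$. We make the following choices, in this order.
\begin{enumerate}
\item Choose $R\ge1$ and a finite set $A_0\subset A$ with $S\subset A_0\times J_R$.
\item Choose $N$ $G$-layers in $X$ and a neighborhood $V$ by Proposition \ref{cover}.
\item By Lemma \ref{small}, choose $k$ and distinct primes $q_1,q_2>4R$, not dividing $D$, such that $\frac{D^k}{q_i}A_0\subset V$ for $i=1,2$.
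\end{enumerate}
Let $\alpha$ be the homomorphism defined by $q_1$ and $q_2$, and let $\alpha_m:\Gamma\to\alpha(\Gamma)$ be its restriction. Let $H\subset\alpha(\Gamma)$ be hyper-elementary. Put $\bar H=\alpha^{-1}(H)$ and $\Delta=\alpha_m^{-1}(H)=\bar H\cap\Gamma$.

It is enough to find at most $N$ $\bar H$-layers in $G$ such that each set $gS$, $g\in G$, lies in a member of one of them. By Remark \ref{pull} these restrict to $\Delta$-layers in $\Gamma$, and Lemma \ref{nerve} then supplies $E$ and $f$. Let $q$ be the prime given by Lemma \ref{hyper}.

\smallskip
\emph{Case (a).} Here $\pi(\bar H)\subset q\BZ$. Consider the sets
$$\bigl\{g\in G : \tfrac{iq}{2}\le\pi(g)<\tfrac{iq}{2}+q\bigr\},\qquad i\in\BZ .$$
Those with $i$ even form one $\bar H$-layer and those with $i$ odd form another; the stabilizers lie in $A$. The set $\pi(gS)$ has diameter at most $2R<q/2$, so $gS$ lies in one of these sets.

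\smallskip
\emph{Case (b).} Put $\zeta=(z,0)\in X$, and let $\sigma$ be the automorphism of the group $X$ given by $\sigma(w,j)=(\frac{D^k}{q}w,\,j)$. For $h\in\bar H$ and $g\in G$ define
$$\rho(h)=\sigma(\zeta^{-1}h\zeta)=\Bigl(\tfrac{D^k}{q}(hz-z),\ \pi(h)\Bigr),\qquad \iota(g)=\sigma(\zeta^{-1}g).$$
Since $hz-z\in qA$, the map $\rho$ is an injective homomorphism $\bar H\to G$. The map $\iota:G\to X$ satisfies $\iota(hg)=\rho(h)\iota(g)$. By Remark \ref{pull}, the layers chosen in (2) pull back under $\iota$ to $N$ $\bar H$-layers in $G$. By (1) and (3),
$$\iota(gS)=\iota(g)\,\sigma(S)\subset\iota(g)\cdot(V\times J_R),$$
and the right hand side lies in a member of one of the layers in $X$. So $gS$ lies in the preimage of that member.

\smallskip
This proves the Claim, and with it the Main Theorem. \qed

\begin{thebibliography}{99}

\bibitem{Ba} A. Bartels, \emph{On proofs of the Farrell-Jones Conjecture}, arXiv:1210.1044.

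\bibitem{BFL} A. Bartels, F. T. Farrell and W. L\"uck, \emph{The Farrell-Jones Conjecture for cocompact lattices in virtually connected Lie groups}, J. Amer. Math. Soc. 27 (2014), 339--388.

\bibitem{BL} A. Bartels and W. L\"uck, \emph{The Farrell-Hsiang method revisited}, Math. Ann. 354 (2012), 209--226; corrected version arXiv:1101.0466.

\bibitem{BLR1} A. Bartels, W. L\"uck and H. Reich, \emph{Equivariant covers for hyperbolic groups}, Geom. Topol. 12 (2008), 1799--1882.

\bibitem{BLR2} A. Bartels, W. L\"uck and H. Reich, \emph{The K-theoretic Farrell-Jones Conjecture for hyperbolic groups}, Invent. Math. 172 (2008), 29--70.

\bibitem{FL} F. T. Farrell and P. A. Linnell, \emph{K-theory of solvable groups}, Proc. London Math. Soc. (3) 87 (2003), 309--336.

\bibitem{FW1} F. T. Farrell and X. Wu, \emph{The Farrell-Jones Conjecture for the solvable Baumslag-Solitar groups}, Math. Ann. 359 (2014), 839--862.

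\bibitem{FW2} F. T. Farrell and X. Wu, \emph{The Farrell-Jones Conjecture for some nearly crystallographic groups}, Algebr. Geom. Topol. 15 (2015), 1667--1690.

\bibitem{Gu} Y. Gutman, \emph{Mean dimension and Jaworski-type theorems}, arXiv:1208.5248.

\bibitem{HW} I. Hirshberg and J. Wu, \emph{The nuclear dimension of C*-algebras associated to homeomorphisms}, with an appendix by G. Szab\'o, arXiv:1509.01508.

\bibitem{KR} D. Kasprowski and H. R\"uping, \emph{Long and thin covers for flow spaces}, arXiv:1502.05001.

\bibitem{Kr} W. Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982), 195--202.

\bibitem{We} C. Wegner, \emph{The Farrell-Jones Conjecture for virtually solvable groups}, J. Topol. 8 (2015), 975--1016.

\end{thebibliography}

\end{document}
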